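\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wt}{\textnormal{wt}}
\DeclareMathOperator{\PG}{PG}

\title{\textbf{A Short Route to Small Strong Blocking Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The outer AB condition of Bartoli and Borello guarantees that a concatenated code is minimal, and hence yields a strong blocking set. We derive it, in full generality, from a single weight identity. We then obtain its main application, explicit strong blocking sets of size linear in the dimension, without algebraic curves or expander graphs. As a byproduct, we construct in polynomial time strong blocking sets of size at most $(4+\varepsilon)(q+1)\kappa$ in $\PG(\kappa-1,q)$, for every $q$ and all large $\kappa$.
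\end{abstract}

\section*{Introduction}

A \emph{strong blocking set} is a set of points of a projective space that contains a spanning subset of every hyperplane \cite{DGMP}. Such sets are exactly the sets of columns of generator matrices of \emph{minimal codes} \cite{ABN22,TQLZ}. Random choices give examples whose size is linear in the dimension, and much work has gone into matching this by \emph{explicit} constructions.

The main result of Bartoli and Borello \cite{BB} is the \emph{outer AB condition}: if the minimum weight $D$ and the maximum weight $W$ of a linear code over $\F_{q^k}$ satisfy
\[(q-1)W<qD,\]
then its concatenation with any minimal $q$-ary code of dimension $k$ is minimal. They apply it to codes from the Garcia--Stichtenoth tower \cite{GS} to get explicit strong blocking sets of linear size.

In this paper we simplify both steps. For the first, two outer codewords $c,c'$ whose encodings have nested supports satisfy
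\[\sum_{\lambda\in\F_q}\wt(c'-\lambda c)=(q-1)\wt(c),\]
and the theorem follows at once. For ordinary $q$-ary codes this count is classical \cite{AB,HDZ}; the point is that it can be made directly in the outer code. The original proof is already short, so the larger saving is in the second step. There a Reed--Solomon outer code and a greedily chosen inner code replace the tower and the Riemann--Roch theorem, and they give a smaller bound, valid in every dimension. A variant makes the size linear in $q$ as well.

\paragraph{Outline.} Section~\ref{sec:background} fixes the notation and reviews earlier bounds. Section~\ref{sec:concat} proves the outer AB condition from the definitions and constructs the inner codes. Section~\ref{sec:asymptotic} treats infinite families. Section~\ref{sec:application} compares the constants and draws a consequence for saturating sets.

\section{Background}\label{sec:background}

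\subsection{Minimal codes}

The \emph{support} of a vector $x$ is $\sigma(x):=\{i\mid x_i\neq0\}$, and its \emph{weight} is $\wt(x):=|\sigma(x)|$. An $[n,k,d]_q$ \emph{code} is a $k$-dimensional subspace of $\F_q^n$ whose least nonzero weight is $d$.

\begin{definition}
A code over $\F_q$ is \emph{minimal} if $\sigma(x')\subseteq\sigma(x)$ implies $x'\in\F_q x$, for all codewords $x,x'$.
\end{definition}

The implication is automatic when $x$ or $x'$ is zero, so this agrees with the usual definition. Subcodes of minimal codes are minimal. An $\F_q$-linear map $\pi:V\to\F_q^n$ is injective with minimal image if and only if
\begin{equation}\label{eq:min}
\sigma(\pi(v))\subseteq\sigma(\pi(u))\ \Longrightarrow\ v\in\F_q u\qquad\text{for all }u,v\in V,
\end{equation}
injectivity being the case $u=0$.

\begin{example}\label{ex:simplex}
Let $S$ be a $2\times(q+1)$ matrix whose columns represent the points of $\PG(1,q)$. For $u\neq0$ the word $uS$ has exactly one zero entry, whose position determines $u$ up to a scalar. So $u\mapsto uS$ satisfies \eqref{eq:min}. Its image is the \emph{simplex code} of dimension $2$.
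\end{example}

Let $\C$ be an $[N,K,D]_{q^k}$ code (the \emph{outer code}), and let $\pi:\F_{q^k}\to\F_q^n$ be an $\F_q$-linear injection whose image is an $[n,k,d]_q$ code $\I$ (the \emph{inner code}). Writing $\pi(c):=(\pi(c_1),\ldots,\pi(c_N))$, their \emph{concatenation} is
\[\I\ \Box_\pi\ \C:=\{\pi(c)\mid c\in\C\}.\]
It has $q^{Kk}$ codewords, and each nonzero one has at least $D$ blocks of weight at least $d$. Hence it is an $[Nn,Kk,\geq Dd]_q$ code.

\subsection{Strong blocking sets}\label{sec:sbs}

\begin{definition}
A set $\mathcal B\subseteq\PG(\kappa-1,q)$ is a \emph{strong blocking set} if $\mathcal B\cap\mathcal H$ spans $\mathcal H$ for each hyperplane $\mathcal H$.
\end{definition}

We recall why these sets correspond to minimal codes \cite{ABN22,TQLZ}. Let the rows of $G$ be a basis of a code of dimension $\kappa$, and let $u,v\in\F_q^\kappa$ with $u\neq0$. The inclusion $\sigma(vG)\subseteq\sigma(uG)$ says that $v$ is orthogonal to all columns of $G$ lying in the hyperplane $u^\perp$. These columns span $u^\perp$ exactly when the only such $v$ are the multiples of $u$. Thus the code is minimal if and only if the nonzero columns of $G$ form a strong blocking set.

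The size of this set is at most the length of the code. Counted with multiplicity, as in \cite{BB}, it equals the length when the code is \emph{non-degenerate}, that is, when no column is zero.

\subsection{Bounds on the size of strong blocking sets}

The smallest strong blocking set of $\PG(\kappa-1,q)$ has at least $(q+1)(\kappa-1)$ points \cite{ABNR} and, by probabilistic arguments, at most $2(q+1)\kappa$ points \cite{HN,ABN24,BDGP}. Explicit families of linear size were obtained by concatenating algebraic geometry (AG) codes in \cite{CZ,CMR,BB}. In particular, \cite[Corollary 3.3]{BB} gives size at most $b(q)\kappa$ for an infinite sequence of dimensions $\kappa$, where
\begin{equation}\label{eq:b}
b(q):=\frac{q(q^4-1)(q+1)}{4(q^2-q-1)}.
\end{equation}
Alon, Bishnoi, Das and Neri \cite{ABDN} reached size $O(q\kappa)$ by combining asymptotically good codes with expander graphs, and their constants were improved in \cite{BK}. Other recent constructions rely on function fields \cite{GRSZ,Chen}. None of these results is used in our proofs.

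\section{Strong blocking sets by concatenation}\label{sec:concat}

\subsection{Outer AB condition}

The following is \cite[Theorem 2.2]{BB}.

\begin{theorem}[Outer AB condition]\label{th:outer}
Let $\C$ be an $[N,K,D]_{q^k}$ code with maximum weight $W$, and let $\I=\pi(\F_{q^k})$ be a minimal $[n,k,d]_q$ code. If
\[\frac DW>\frac{q-1}{q},\]
then $\I\ \Box_\pi\ \C$ is a minimal $[Nn,Kk,\geq Dd]_q$ code. Equivalently, the $Nn$ columns of a generator matrix define a strong blocking set in $\PG(Kk-1,q)$.
\end{theorem}

\begin{proof}
Let $c,c'\in\C$ with $\sigma(\pi(c'))\subseteq\sigma(\pi(c))$. The minimality of $\I$, applied in each block, gives
\begin{equation}\label{eq:block}
c'_i=\lambda_ic_i\quad\text{with }\lambda_i\in\F_q,\qquad\text{for every }i.
\end{equation}
So the $i$-th entry of $c'-\lambda c$ is nonzero exactly when $c_i\neq0$ and $\lambda\neq\lambda_i$, whence
\[\sum_{\lambda\in\F_q}\wt(c'-\lambda c)=(q-1)\wt(c)\leq(q-1)W<qD.\]
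One of the $q$ codewords $c'-\lambda c$ therefore has weight less than $D$. It is zero, and $\pi(c')=\lambda\pi(c)$.
\end{proof}

\begin{remark}
The blockwise step \eqref{eq:block} also opens the proof in \cite{BB}. That proof then restricts to the support of $c'$, selects a most frequent nonzero scalar, rescales, and estimates the weight of a difference by means of $\lceil D/(q-1)\rceil$. In \cite[Section 3]{ABN24} the theorem is deduced from a characterization of outer minimal codes, which is obtained through field reduction. Here one identity replaces these steps. Summing weights over the scalars is the idea behind the original Ashikhmin--Barg condition \cite[Lemma 2.1]{AB} and the criterion of Heng, Ding and Zhou \cite{HDZ}; neither result is invoked.
\end{remark}

\begin{remark}
The proof only needs $\C$ to be linear over $\F_q$. The strict inequality cannot be relaxed: the words $c=(1)_{a\in\F_q}$ and $c'=(a)_{a\in\F_q}$ span a code over $\F_{q^k}$ with $D=q-1$ and $W=q$, and $\sigma(\pi(c'))\subseteq\sigma(\pi(c))$ for every $\pi$.
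\end{remark}

\subsection{Short inner codes}

Curves enter \cite{BB} because the inner code is fixed, so that long outer codes over a fixed field are needed. We let the inner dimension grow logarithmically and find the inner code by a search, as Forney \cite{Forney} and Zyablov \cite{Zyablov} did for error correction. The next lemma is a greedy form of the random choice of lines in \cite{HN}. The probability in its proof also occurs in \cite{ABN24,BDGP}.

\begin{lemma}\label{lem:inner}
For every $k\geq1$, a minimal $[2(q+1)k,k]_q$ code can be constructed deterministically in time $q^{O(k)}$.
\end{lemma}

\begin{proof}
Consider the pairs $(u,v)$ of vectors of $\F_q^k$ with $v\notin\F_qu$. Say that $M\in\F_q^{k\times2}$ \emph{separates} such a pair if $vM\notin\F_q\,uM$. If $u=0$, a uniformly random $M$ fails to do so with probability $q^{-2}$. Otherwise $u,v$ are linearly independent, so $(uM,vM)$ is uniform in $\F_q^2\times\F_q^2$, and $M$ fails with probability $(1+(q^2-1)q)/q^4$. Both values are less than $1/q$.

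Hence, for any set of pairs, some $M$ leaves at most a fraction $1/q$ of them unseparated, and we find it by trying all $q^{2k}$ matrices. There are fewer than $q^{2k}$ pairs, so $2k$ successive choices $M_1,\ldots,M_{2k}$ separate them all. With $S$ as in Example~\ref{ex:simplex}, put
\[\pi(u):=(uM_1S,\ldots,uM_{2k}S).\]
If $\sigma(\pi(v))\subseteq\sigma(\pi(u))$, then $vM_j\in\F_q\,uM_j$ for all $j$, and so $v\in\F_qu$. This is \eqref{eq:min}.
\end{proof}

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{Non-constructive}

We first check, by the standard random coding argument, that minimal codes with the exact parameters of the AG family in \cite[Theorem 3.2]{BB} exist for elementary reasons. This is not used later. In that family $N=q^{hn}(q^h-1)-1\geq11$, and the dimension is at most $2h(\lfloor(N-1)/q\rfloor+1)=2h(N+1)/q$.

\begin{theorem}\label{th:random}
Let $h\geq2$, $N\geq11$ and $1\leq\kappa\leq2h(N+1)/q$ be integers. There is a minimal $[L,\kappa,\geq d]_q$ code with $L=N(q^{2h}-1)/(q-1)$ and $d=q^{2h-1}N(1-1/q)$.
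\end{theorem}

\begin{proof}
Put $T:=hqN\geq44$. We have $q^{2h-3}N\geq T/2$ and $\kappa\ln q\leq\frac{24}{11}\frac{\ln q}{q^2}T<0.379\,T$. Choose $G\in\F_q^{\kappa\times L}$ uniformly at random.

For $u\neq0$, the weight of $uG$ is a sum of $L$ independent Bernoulli variables, and its mean exceeds $d$ by $t:=N(q^{2h-2}-1/q)\geq\frac78q^{2h-2}N$. By Hoeffding's inequality \cite{Hoeffding}, such a sum falls at least $t$ below its mean with probability at most $e^{-2t^2/L}$. Since $L\leq2q^{2h-1}N$, we get $2t^2/L\geq\frac{49}{64}q^{2h-3}N>0.382\,T$.

For linearly independent $u,v$, the inclusion $\sigma(vG)\subseteq\sigma(uG)$ has probability
\[\left(1-\frac{q-1}{q^2}\right)^{L}\leq e^{-N(q^{2h}-1)/q^2}\leq e^{-15T/16}.\]
There are fewer than $q^\kappa$ events of the first kind and $q^{2\kappa}$ of the second. Their total probability is at most $e^{-0.003T}+e^{-0.17T}<1$, so some $G$ avoids them all.
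\end{proof}

\subsection{Explicit constructions}

We call a construction in dimension $\kappa$ \emph{explicit} if a deterministic algorithm outputs it in time polynomial in $q$ and $\kappa$. The extension fields below have polynomial size, so they and their primitive elements can be found by trial. We start with the Reed--Solomon outer codes of \cite[Corollary 2.6]{BB}.

\begin{theorem}\label{th:RS}
For every prime power $q$ and every $\kappa\geq2$, there is an explicit minimal code over $\F_q$ of dimension $\kappa$ and length at most $2(q+1)^2\kappa$. Hence $\PG(\kappa-1,q)$ has an explicit strong blocking set of at most this size.
\end{theorem}

\begin{proof}
Let $k$ be least with $q^{k-1}\geq\kappa$, so that $k\leq\kappa$ and $q^k<q^2\kappa$. Put $K:=\lceil\kappa/k\rceil$ and $N:=q(K-1)+1\leq q^k$. Evaluating the polynomials of degree less than $K$ at $N$ distinct elements of $\F_{q^k}$ gives an $[N,K,D]_{q^k}$ code with $D=N-K+1$, and
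\[qD=(q-1)N+1>(q-1)W.\]
By Theorem~\ref{th:outer}, its concatenation with the code of Lemma~\ref{lem:inner} is minimal. It has dimension $Kk\geq\kappa$ and length $2(q+1)kN\leq2(q+1)(q\kappa+k)\leq2(q+1)^2\kappa$. Take a subcode of dimension $\kappa$. The running time is $q^{O(k)}=(q\kappa)^{O(1)}$.
\end{proof}

This contains \cite[Corollary 3.3]{BB}. Indeed, by \eqref{eq:b}, the inequality $2(q+1)^2<b(q)$ amounts to $8(q^2-q-1)<(q^2+1)(q^2-q)$, which reads $8<10$ for $q=2$ and holds factor by factor for $q\geq3$.

One factor $q$ in Theorem~\ref{th:RS} is due to the outer code, whose rate is about $1/q$. It disappears if consecutive evaluations are grouped into one symbol, as in folded Reed--Solomon codes \cite{GR}. The polynomial $\Delta$ below is the $2\times2$ folded Wronskian of \cite{FSh,GK}. This tool has been applied to blocking sets over large fields in \cite{FSz} and, through function fields, in \cite{GRSZ}. For a construction by iterated field reduction, which also avoids AG codes, see \cite[Section 5]{ABN24}.

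\begin{theorem}\label{th:folded}
Fix an integer $s\geq1$. For every prime power $q$ and every $\kappa\geq2$, there is an explicit minimal code over $\F_q$ of dimension $\kappa$ and length at most
\[(q+1)\left(\Bigl(4+\frac4s\Bigr)\kappa+6(s+1)\lceil\log_q(2\kappa)\rceil\right).\]
Hence, for each fixed $\varepsilon>0$ and all $\kappa\geq\kappa_0(\varepsilon)$, the space $\PG(\kappa-1,q)$ has an explicit strong blocking set of size at most $(4+\varepsilon)(q+1)\kappa$.
\end{theorem}

\begin{proof}
Put $m:=\lceil\log_q(2\kappa)\rceil$, $K:=\lceil\kappa/m\rceil$ and $N:=\lceil2K/s\rceil$. Let $\omega$ be a primitive element of $\F_{q^m}$; its order is at least $2K-1$. To a polynomial $f\in\F_{q^m}[X]$ of degree less than $K$, attach the symbols
\[f_i:=\bigl(f(\omega^{si}),f(\omega^{si+1}),\ldots,f(\omega^{si+s})\bigr)\in\F_{q^m}^{\,s+1}\cong\F_q^{(s+1)m},\qquad0\leq i<N.\]
They involve at least $K$ distinct points, so they all vanish only for $f=0$. Encode each symbol with the code of Lemma~\ref{lem:inner} for $k=(s+1)m$. We check \eqref{eq:min} for the resulting $\F_q$-linear map.

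Suppose that the support of the encoding of $g$ is contained in that of $f$. As in \eqref{eq:block}, $g_i=\lambda_if_i$ with $\lambda_i\in\F_q$. If $f=0$ then $g=0$, so let $f\neq0$. The polynomial
\[\Delta(X):=f(X)g(\omega X)-f(\omega X)g(X)\]
has degree at most $2K-2$. It vanishes at $\omega^j$ for $0\leq j\leq2K-2$, because $\omega^j$ and $\omega^{j+1}$ occur in a common symbol. Thus $\Delta=0$.

Write $g=\mu f+r$, where $\mu\in\F_{q^m}$ and $r$ has no term of degree $\deg f$. Replacing $g$ by $r$ does not change $\Delta$. If $r\neq0$, the coefficient of $X^{\deg f+\deg r}$ in $\Delta$ gives $\omega^{\deg r}=\omega^{\deg f}$, which is impossible for distinct degrees less than $K$. So $g=\mu f$, and any $i$ with $f_i\neq0$ shows that $\mu=\lambda_i\in\F_q$.

The code is therefore minimal, of dimension $Km\geq\kappa$ and length $2(q+1)(s+1)mN$, where $mN\leq2\kappa/s+3m$. Take a subcode of dimension $\kappa$. The running time is $q^{O(sm)}=(q\kappa)^{O(s)}$. For the last assertion, choose $s>4/\varepsilon$.
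\end{proof}

\begin{remark}
Both families are asymptotically good, since a minimal code of dimension $\kappa$ has minimum weight at least $\kappa$. Indeed, if $0<\wt(x)<\kappa$, some nonzero codeword $y$ vanishes on $\sigma(x)$, and $\sigma(x)\subsetneq\sigma(x+y)$. We do not claim that they reach the minimum weight in Theorem~\ref{th:random}. For codes that are explicit and also have that minimum weight, one still applies Theorem~\ref{th:outer} to the AG codes used in \cite{BB}.
\end{remark}

\section{Numerical results and application to saturating sets}\label{sec:application}

\subsection{Some examples}

Table~\ref{tab} lists upper bounds for the ratio of size to dimension as $\kappa$ grows. Theorem~\ref{th:folded} improves on the values collected in \cite[Table 1]{Chen} for $q=4,5,7$, but not for $q=2,3$.

\begin{table}[!ht]
\centering
\begin{tabular}{c|c|c|c|c}
$q$ & \cite[Corollary 3.3]{BB} & \cite[Table 1]{Chen} & Theorem~\ref{th:RS} & Theorem~\ref{th:folded}\\
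\hline
$2$ & $22.5$ & $5.8$ & $18$ & $12+\varepsilon$\\
$3$ & $48$ & $13.6$ & $32$ & $16+\varepsilon$\\
$4$ & $115.9$ & $31.2$ & $50$ & $20+\varepsilon$\\
$5$ & $246.3$ & $78.5$ & $72$ & $24+\varepsilon$\\
$7$ & $819.5$ & $150.3$ & $128$ & $32+\varepsilon$
\end{tabular}
\caption{Size divided by dimension for explicit strong blocking sets (rounded)}
\label{tab}
\end{table}

\subsection{Application to $\rho$-saturating sets}

A set of points is \emph{$\rho$-saturating} if every point of the space lies in the span of $\rho+1$ of its points, and $\rho$ is least with this property. It is proved in \cite{DGMP} that a strong blocking set of a subgeometry $\PG(\kappa-1,q)$ is $(\kappa-2)$-saturating in $\PG(\kappa-1,q^{\kappa-1})$. Together with Theorems~\ref{th:RS} and~\ref{th:folded}, this sharpens the application in \cite[Section 4.2]{BB}.

\begin{corollary}
For every $q$ and $\kappa\geq2$, the space $\PG(\kappa-1,q^{\kappa-1})$ has an explicit $(\kappa-2)$-saturating set of size at most $2(q+1)^2\kappa$. For fixed $\varepsilon>0$ and $\kappa\geq\kappa_0(\varepsilon)$, it has one of size at most $(4+\varepsilon)(q+1)\kappa$.
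\end{corollary}

\end{document}
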